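\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Stat}{\mathsf{Stat}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Tab}{\mathsf{Tab}}
\newcommand{\avg}{\mathsf{avg}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Pay}{\mathsf{Pay}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Hold}{\mathsf{Hold}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\SigP}{\Sigma_2^{\mathsf{P}}}
\newcommand{\st}[1]{\mathit{#1}}

\title{Secure Equilibria in Multiplayer\\ Mean-Payoff Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A secure equilibrium is a Nash equilibrium in which no player can hurt the others at no cost to itself.
For mean-payoff objectives, it was known for two players that such equilibria exist and that their constrained existence is decidable.
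We settle both questions for any number of players.
Every turn-based mean-payoff game has a secure equilibrium, although infinite memory may be needed from three players on.
Deciding whether a secure equilibrium has its payoff between two given vectors is $\SigP$-complete, in turn-based and in concurrent games.
When payoffs are defined by a limit superior instead of a limit inferior, existence still holds and the decision problem is $\NP$-complete.
The proofs go through a two-player deviator game.
Its objective is a Boolean combination of mean-payoff conditions, which we solve by a sequence of multidimensional mean-payoff games.
\end{abstract}

\section{Introduction}

Systems whose components pursue their own goals are commonly modelled as multiplayer games on graphs.
A protocol for such a system is a strategy profile, and it should be one that no participant wants to abandon.
Nash equilibrium only excludes the deviations that pay.
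It leaves a participant free to damage the others whenever this costs it nothing, which makes it a weak contract between components.
Secure equilibria~\cite{CHJ06} refine it by giving each player two ordered goals:
(1)~to maximise its own payoff, and
(2)~among equally good outcomes, to lower the payoffs of the others.
They are the basis of assume-guarantee synthesis~\cite{CH07}.

Long-run performance is usually measured by the mean payoff, and two basic questions then arise.
Does every turn-based game have a secure equilibrium?
Can we decide whether some secure equilibrium meets given bounds on the payoffs?
Bruy\`ere, Meunier and Raskin answered both positively for two players~\cite{BMR14}.
To our knowledge, both have remained open for three players or more.

\paragraph*{Example}
A server, player~1, serves one of two clients, players~2 and~3, at each step.
The server earns a flat fee, normalised to~$0$, and a client earns~$1$ when it is served.
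The game thus has two states, with weights $(0,1,0)$ and $(0,0,1)$, and player~1 always chooses the next state.
The payoff of a player is the limit inferior of its average weight.

Every play is the outcome of a Nash equilibrium.
However, the server can serve the clients alternately in blocks, the $r$-th block being $r$ times longer than all earlier ones together.
This gives the payoff vector $(0,0,0)$, so a profile is secure exactly when it has this payoff.
With finite memory the outcome is ultimately periodic, and the payoffs of the clients add up to~$1$.
Hence every secure equilibrium needs infinite memory.

The example also shows why the two-player approach does not extend directly.
One would like to treat the two clients as a single opponent, whose weight is the sum of theirs.
But this sum is constant, and the server still has a way to hurt both.

\paragraph*{Related works and comparison with Nash equilibria and robust equilibria}
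Secure equilibria were introduced for Boolean objectives in~\cite{CHJ06}, and studied for quantitative reachability in~\cite{BBDG13}.
De Pril, Flesch, Kuipers, Schoenmakers and Vrieze~\cite{DFKSV14} proved their existence for any number of players when the payoffs are continuous, or Borel with finite range.
The mean payoff is in neither class.
The two-player results of~\cite{BMR14} rest on positional strategies in lexicographic games and give finite-memory equilibria, which the example rules out for three players.
For Nash equilibria in mean-payoff games, constrained existence is $\NP$-complete~\cite{UW11}.

Our presentation follows Brenguier's work on robust equilibria~\cite{Bre16}, which builds on the suspect game of~\cite{BBMU15}.
He turns equilibria into winning strategies of a two-player \emph{deviator game}.
He then reads its objective as a multidimensional mean-payoff objective with an unknown threshold, which can be chosen small~\cite{BR15}.
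Robustness leads to a conjunction of mean-payoff conditions, and these are well understood~\cite{VCDHRR15}.
Security is different: a deviation may hurt the others provided that it hurts its author too.
This leads to a Boolean combination of conditions, and games with arbitrary such combinations are undecidable~\cite{Vel15}.
Our main technical step is to solve the combination that security requires.

\paragraph*{Contributions}
Section~\ref{sec:deviator} characterises the outcomes of secure equilibria in the deviator game.
Section~\ref{sec:reduction} solves this game by a sequence of multidimensional mean-payoff games.
Section~\ref{sec:existence} deduces that every turn-based mean-payoff game has a secure equilibrium (Thm.~\ref{thm:existence}).
Section~\ref{sec:algorithm} gives a $\SigP$ algorithm for constrained existence in concurrent games, and Section~\ref{sec:hardness} gives a matching lower bound for turn-based games (Thm.~\ref{thm:complete}).
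Section~\ref{sec:limsup} treats payoffs defined by a limit superior (Thm.~\ref{thm:limsup}).
Throughout, strategies are pure and deviations are unilateral; we do not settle security against coalitions.
The proofs that are not in the body of the paper are in the appendix.

\section{Definitions}

\subsection{Weighted concurrent games}

\paragraph{\bf Games.}
A \emph{game} $\G$ has players $1,\dots,n$ with $n\ge 2$, a finite set of states $\Stat$, and an initial state $s_0$.
In state $s$, player $i$ has a finite nonempty set of actions $\Act_i(s)$.
A \emph{move} at $s$ is a tuple $m\in\prod_i \Act_i(s)$, and it leads to the state $\Tab(s,m)$.
Each state has a weight vector $w(s)\in\mathbb{Z}^n$, and $W$ is the largest absolute value of a weight.
In algorithmic statements, $\Tab$ is an explicit table and numbers are written in binary.
The game is \emph{turn-based} if in each state at most one player, its \emph{owner}, has several actions.

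\paragraph{\bf Plays and payoffs.}
A \emph{play} is a sequence $s_0m_0s_1m_1\cdots$ with $s_{k+1}=\Tab(s_k,m_k)$.
A \emph{history} is a prefix of a play that ends in a state.
The \emph{averages} of a play are the vectors $\avg(t)=\frac1t\sum_{k<t}w(s_k)$.
Its \emph{payoff} is the vector $y$ with $y_j=\liminf_{t}\avg_j(t)$.
The payoff lies in $[-W,W]^n$ and does not depend on any finite prefix.
Vectors are compared coordinatewise.

\paragraph{\bf Strategies.}
A \emph{strategy} of player $i$ maps each history to an available action.
A \emph{profile} $\sigma$ has one strategy for each player.
It determines a play, its \emph{outcome}, whose payoff is the payoff of $\sigma$.
A \emph{deviation} of $i$ is a profile obtained from $\sigma$ by replacing the strategy of $i$.

\subsection{Equilibria notions}

\paragraph{\bf Secure equilibrium~\cite{CHJ06,DFKSV14}.}
For $p,y\in\R^n$, write $p\prec_i y$ if
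\[
y_i>p_i \qquad\text{or}\qquad (y_i=p_i \ \text{ and }\ y\le p \ \text{ and }\ y\ne p).
\]
A profile with payoff $p$ is a \emph{secure equilibrium} if no player $i$ has a deviation whose payoff $y$ satisfies $p\prec_i y$.

\paragraph{\bf Sum-secure equilibrium~\cite{DFKSV14}.}
Let $\rank_i(y)=(y_i,-\sum_{j\ne i}y_j)$, where pairs are ordered lexicographically.
A profile is a \emph{sum-secure equilibrium} if no player $i$ has a deviation that increases $\rank_i$ of the payoff.
Since $p\prec_i y$ implies $\rank_i(p)<\rank_i(y)$, sum-secure equilibria are secure.

\paragraph{\bf Constrained Existence Problem.}
Given a game and $b,b'\in(\mathbb{Q}\cup\{\pm\infty\})^n$, is there a secure equilibrium whose payoff $p$ satisfies $b\le p\le b'$?

\subsection{Paths and two-player games}

Consider a finite directed graph whose vertices have weights in $\R^n$.
Averages and payoffs of infinite paths are defined as for plays.
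A \emph{component} is a maximal strongly connected subgraph that has at least one edge.
For a strongly connected graph $C$ with at least one edge, $P(C)$ is the convex hull of the mean weights of its simple cycles.
We put
\[
N_j=\{z\in\R^n\mid z\ge 0,\ z_j=0\},\qquad \Pay(C)=\bigcap_{j=1}^n\bigl(P(C)-N_j\bigr).
\]
Thus $\Pay(C)$ consists of the coordinatewise minima of finitely many points of $P(C)$, and it contains $P(C)$.

\begin{proposition}[\cite{CDEHR10,UW11}]\label{prop:paths}
Every infinite path eventually stays in some component $C$, and the accumulation points of its averages lie in $P(C)$.
If $C$ is reachable from $v$, the payoffs of the paths from $v$ that eventually stay in $C$ are exactly the vectors of $\Pay(C)$.
\end{proposition}

The polytope $P(C)$ is a linear image of the polytope of nonnegative circulations of total mass~$1$ in $C$.
For rational data, linear programming therefore decides in polynomial time whether $p\in\Pay(C)$.
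It also decides whether $P(C)$ meets a set given by strict and non-strict linear inequalities.

An \emph{arena} is a weighted graph without dead ends whose vertices are divided between two players, Eve and Adam.
The owner of the current vertex chooses its successor.
A player can \emph{force} a set $T\subseteq\R^n$ from $v$ if it has a strategy all of whose outcomes from $v$ have their payoff in $T$.
A strategy is \emph{positional} if it depends only on the current vertex.
We use the following result on multidimensional mean-payoff games.
It is an instance of Kopczy\'nski's theorem on concave objectives, so the weights need not be rational.

\begin{proposition}[\cite{Kop06,VCDHRR15}]\label{prop:multi}
From each vertex of an arena, either Eve can force $\{y\mid y\ge 0\}$, or Adam can force its complement with a positional strategy.
\end{proposition}

\section{Deviator Game}\label{sec:deviator}

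In the deviator game of~\cite{Bre16}, Eve announces a move in each round and Adam decides which move is really played.
The states record the set $D$ of players whose announced action Adam has changed so far.
We only need $|D|\le 1$.
Since $D$ never shrinks, the game splits into the part $D=\varnothing$, which produces the outcome, and one part for each $D=\{i\}$.

\paragraph{\bf The arena of deviator $i$.}
In the arena $H_i$, the vertices of Eve are the states of $\G$.
From $s$ she moves to a vertex $(s,m_{-i})$ of Adam, where $m_{-i}$ gives an action to each player other than $i$.
Adam then moves to $\Tab(s,(m_{-i},a))$ for some $a\in\Act_i(s)$.
Both $s$ and $(s,m_{-i})$ have weight $w(s)$.
Each weight is thus counted twice, which does not change payoffs.
The size of $H_i$ is polynomial in that of $\G$.

\paragraph{\bf Safe moves.}
Let $T_1,\dots,T_n\subseteq\R^n$, and let $\Win_i(T_i)$ be the set of states from which Eve can force $T_i$ in $H_i$.
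A move $m$ at $s$ is \emph{safe} for these sets if
\[
\Tab(s,(m_{-i},a))\in\Win_i(T_i)\qquad\text{for all $i$ and all } a\in\Act_i(s)\setminus\{m_i\}.
\]

The part $D=\varnothing$ then amounts to a search for a path, as for Nash equilibria in~\cite{UW11}.

\begin{lemma}\label{lem:deviator}
Let $p\in T_1\cap\dots\cap T_n$.
There is a profile with payoff $p$ such that, for all $i$, every deviation of $i$ has its payoff in $T_i$ if, and only if, some play with payoff $p$ uses only safe moves.
\end{lemma}

For a secure equilibrium with payoff $p$, the set to be forced against player $i$ is the set of vectors $y$ that do not satisfy $p\prec_i y$:
\begin{equation}\label{eq:target}
T_i(p)=\{y\mid y_i<p_i\}\ \cup\ \{y\mid y_i=p_i \text{ and } (y\ge p \text{ or } \exists j.\ y_j>p_j)\}.
\end{equation}

\section{Reduction to multidimensional mean-payoff objectives}\label{sec:reduction}

In this section we fix an arena with vertex set $V$ and integer weights in $[-W,W]^n$, and a coordinate $i$.
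A \emph{subarena} is a nonempty set $U\subseteq V$ in which every vertex has a successor in $U$.
If $\alpha$ is a positional strategy of Adam in $U$, then $U[\alpha]$ is the graph on $U$ in which Adam's vertices keep only the edge chosen by $\alpha$.

\subsection{A single threshold}

For $q\in\R^n$, let
\[
\Theta(q)=\{y\mid y_i<q_i\}\ \cup\ \{y\mid y_i=q_i \text{ and } y\ge q\}.
\]
Let $\Hold(U,q)$ be the set of vertices $v\in U$ with the following property:
for every positional strategy $\alpha$ of Adam in $U$, some component $C$ of $U[\alpha]$ reachable from $v$ satisfies $P(C)\cap\Theta(q)\ne\varnothing$.

This set is the winning region of Eve for $\Theta(q)$.
Intuitively, she wins as soon as coordinate $i$ drops below $q_i$.
She may therefore trade any loss on the other coordinates against such a drop, at a high exchange rate.
This turns her objective into a conjunction.

\begin{lemma}\label{lem:single}
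Let $U$ be a subarena, $v\in U$ and $q\in\R^n$.
\begin{enumerate}
\item If $v\in\Hold(U,q)$, then Eve can force $\Theta(q)$ from $v$ in $U$.
\item Otherwise, Adam forces the complement of $\Theta(q)$ from $v$ in $U$ with a positional strategy $\alpha$. Moreover, every simple cycle of $U[\alpha]$ reachable from $v$ has mean at least $q_i$ on coordinate $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For each of the finitely many $\alpha$, choose a reachable component $C^\alpha$ and a point $x^\alpha\in P(C^\alpha)\cap\Theta(q)$.
For $M\ge0$, define an affine map $f$ by
\[
f_i(x)=q_i-x_i,\qquad f_j(x)=x_j-q_j+M(q_i-x_i)\quad(j\ne i).
\]
If $x^\alpha_i=q_i$, then $f(x^\alpha)\ge0$ for every $M$.
If $x^\alpha_i<q_i$, this holds for all large $M$.
Fix an $M$ that works for all $\alpha$, and give the arena the weights $f\circ w$.
By Prop.~\ref{prop:paths}, each $U[\alpha]$ has a path from $v$ whose payoff for these weights is $f(x^\alpha)\ge0$.
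By Prop.~\ref{prop:multi}, Eve can force a nonnegative payoff for $f\circ w$.

Consider an outcome of her strategy, with averages $\avg(t)$ and payoff $y$ for the original weights.
The condition on $f_i$ gives $\limsup_t\avg_i(t)\le q_i$, so $y_i\le q_i$.
If $y_i=q_i$, then $\avg_i(t)$ converges to $q_i$, and the condition on $f_j$ gives $y_j\ge q_j$.
Hence $y\in\Theta(q)$.

(2) Take $\alpha$ such that $P(C)\cap\Theta(q)=\varnothing$ for every component $C$ reachable from $v$.
The claim on cycles follows at once.
Let $y$ be the payoff of an outcome of $\alpha$.
Its averages have an accumulation point $x$ with $x_i=y_i$, and necessarily $x\ge y$.
If $y$ were in $\Theta(q)$, then $x$ would be too.
This is impossible, since $x\in P(C)$ for a reachable component $C$.
\qed
\end{proof}

\subsection{All thresholds at once}

For $c\in\R$, let $\Pi_c=\{y\mid y_i=c\}$ and
\[
Q(U,c)=\{q\in\Pi_c\mid \Hold(U,q)\ne\varnothing\}.
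\]
Adam can defeat each threshold in $\Pi_c\setminus Q(U,c)$ separately.
We show that he can defeat all of them with one strategy.
He plays his positional strategies in turn, as is done for conjunctions of limit superior conditions in~\cite{VCDHRR15}.
The difficulty is that Eve can make a phase fail by conceding a gain on coordinate $i$, and let this gain fade during the other phases.
Adam therefore never leaves a phase before it has succeeded.

\begin{lemma}\label{lem:universal}
Let $U$ be a subarena and $c\in\R$.
The set $Q=Q(U,c)$ is closed.
If $Q\ne\Pi_c$, then from every vertex of $U$, Adam can force $\{y\mid y_i>c\}\cup Q$ in $U$.
\end{lemma}
\begin{proof}
For a component $C$, consider the set of $q\in\Pi_c$ such that $P(C)$ meets $\Theta(q)$.
It is $\Pi_c$ if $P(C)$ has a point with $x_i<c$, and it is $(P(C)\cap\Pi_c)-N_i$ otherwise.
In both cases it is closed.
The set $Q$ is obtained from such sets by finite unions and intersections, so it is closed.

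Assume that $Q\ne\Pi_c$.
Consider the points of $\Pi_c\setminus Q$ whose coordinates other than $i$ are rational.
There is at least one, since $Q$ is closed.
List them as $q^1,q^2,\dots$ so that each appears infinitely often.

Adam plays in phases $r=1,2,\dots$.
At the start of phase $r$, the current vertex is not in $\Hold(U,q^r)$, because this set is empty.
He follows the strategy $\alpha_r$ that Lem.~\ref{lem:single}(2) gives for this vertex and $q^r$.
The phase ends at the first time $t$ such that it has lasted at least $r$ steps and
\[
\avg_j(t)<q^r_j\quad\text{for some } j\ne i.
\]
Here the average is taken from the beginning of the whole play.
Let $y$ be the payoff of an outcome.

Suppose that some phase $r$ never ends.
Then $y_j\ge q^r_j$ for all $j\ne i$.
Moreover $y\notin\Theta(q^r)$, because a suffix of the play follows $\alpha_r$.
Together these give $y_i>c$.

Suppose now that all phases end.
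Any initial part of phase $r$ is a path of $U[\alpha_r]$.
It decomposes into simple cycles, whose means on coordinate $i$ are at least $c$, and at most $|U|$ further vertices.
The sum of $w_i-c$ along it is thus at least $-|U|(W+|c|)$.
At most $\sqrt{2t}+1$ phases have begun by time $t$, so $y_i\ge c$.

It remains to exclude the case $y_i=c$ and $y\notin Q$.
As $Q$ is closed, some listed point $q$ would then satisfy $q_j<y_j$ for all $j\ne i$.
For all large $t$, we would have $\avg_j(t)>q_j$ for all $j\ne i$.
This contradicts the fact that infinitely many phases for $q$ end.
\qed
\end{proof}

\subsection{Solving the deviator game}

We now remove winning regions of Eve one after the other.
A \emph{peeling} is a sequence $V=U_0\supsetneq U_1\supsetneq\dots\supsetneq U_d$, together with vectors $q^0,\dots,q^{d-1}$, such that
\[
U_{k+1}=U_k\setminus X_k,\qquad\text{where } X_k=\Hold(U_k,q^k).
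\]
We say that Eve \emph{cannot leave} a set $U$ if all successors of her vertices in $U$ are in $U$.

\begin{lemma}\label{lem:peeling}
In a peeling, each $U_k$ is empty or is a subarena that Eve cannot leave.
From every vertex of $X_k$, Eve can force $\Theta(q^0)\cup\dots\cup\Theta(q^k)$ in the whole arena.
\end{lemma}

Let $c\in\R$, and let $T^{=}\subseteq\Pi_c$ be nonempty and upward closed within $\Pi_c$.
We consider the objective
\[
T=\{y\mid y_i<c\}\cup T^{=}.
\]
The set $T_i(p)$ of~\eqref{eq:target} has this form, with $c=p_i$.
A \emph{refuge} is a subarena $U$ that Eve cannot leave and such that $Q(U,c)\cap T^{=}=\varnothing$.

\begin{theorem}\label{thm:solve}
Adam can force the complement of $T$ from every vertex of a refuge.
Consider a peeling whose vectors are in $T^{=}$ and that cannot be extended by a vector of $T^{=}$.
Then $U_d$ is empty or a refuge, and Eve can force $T$ exactly from the vertices of $V\setminus U_d$.
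\end{theorem}
\begin{proof}
In a refuge $U$ we have $Q(U,c)\ne\Pi_c$, because $T^{=}$ is nonempty.
So Lem.~\ref{lem:universal} gives Adam a strategy in $U$.
It is also a strategy in the whole arena, since Eve cannot leave $U$.
It forces $\{y\mid y_i>c\}\cup Q(U,c)$, which is disjoint from $T$.

By Lem.~\ref{lem:peeling} and the maximality of the peeling, $U_d$ is empty or a refuge.
Finally, $\Theta(q)\subseteq T$ for every $q\in T^{=}$.
By Lem.~\ref{lem:peeling} again, Eve can force $T$ from $V\setminus U_d$.
\qed
\end{proof}

\section{Existence in turn-based games}\label{sec:existence}

We first show that both players have optimal strategies in the zero-sum game where Adam maximises $\rank_i$.
The point is that the optimum is attained exactly, since a lexicographic comparison leaves no room for approximation.

\begin{lemma}\label{lem:value}
In the setting of Section~\ref{sec:reduction}, each vertex $v$ has a value $\val_i(v)\in\R^2$ such that, from $v$, Eve can force $\rank_i(y)\le\val_i(v)$ and Adam can force $\rank_i(y)\ge\val_i(v)$.
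\end{lemma}
\begin{proof}
Let $U$ be a subarena and put
\[
c=\min_{v\in U}\ \max_{\alpha}\ \min_{x}\ x_i .
\]
Here $\alpha$ ranges over the positional strategies of Adam in $U$, and $x$ over the means of the simple cycles reachable from $v$ in $U[\alpha]$.
Let $Q=Q(U,c)$.

At a vertex attaining the outer minimum, every $\alpha$ leaves a reachable cycle with $x_i\le c$.
So $Q$ contains the point of $\Pi_c$ whose other coordinates are all $-W$.
At every vertex, some $\alpha$ leaves only cycles with $x_i\ge c$.
So $Q$ does not contain the point of $\Pi_c$ whose other coordinates are all $W+1$.
Hence $Q\ne\Pi_c$, and $Q\cap[-W,W]^n$ is nonempty and compact.
Let $q(U)$ be a point of this compact set that maximises $\sum_{j\ne i}q_j$.
It has three properties:
\begin{enumerate}
\item $\Hold(U,q(U))$ is nonempty;
\item every $y\in\Theta(q(U))$ satisfies $\rank_i(y)\le\rank_i(q(U))$;
\item by Lem.~\ref{lem:universal}, Adam can force $\rank_i(y)\ge\rank_i(q(U))$ in $U$ from every vertex of $U$.
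\end{enumerate}

By (1), we can build a peeling with $q^k=q(U_k)$ that ends with $U_d=\varnothing$.
For $v\in X_k$, let $\val_i(v)=\max_{l\le k}\rank_i(q^l)$.
Eve has the required strategy by Lem.~\ref{lem:peeling} and (2).
For Adam, take an index $l\le k$ attaining the maximum.
Then $v\in U_l$ and Eve cannot leave $U_l$, so he can use the strategy given by (3) for $U_l$.
\qed
\end{proof}

We can now apply the classical construction in which all players play optimally and a deviator is punished~\cite{TR97,BDS13}.

\begin{theorem}\label{thm:existence}
Every turn-based mean-payoff game has a sum-secure equilibrium, and therefore a secure equilibrium.
\end{theorem}
\begin{proof}
Let $\val_i$ be given by Lem.~\ref{lem:value} in $H_i$.
In a turn-based game, Eve has a single possible announcement in $H_i$ whenever player $i$ has a choice.
Strategies of Adam in $H_i$ can therefore be used by player $i$ in $\G$.

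Let player $i$ start with an optimal strategy of Adam from $s_0$.
Whenever the play enters a state whose value $\val_i$ exceeds that of all earlier states, he forgets the past and starts an optimal strategy from that state.
Let $\rho$ be the outcome when all players do this, and let $p$ be its payoff.
Player $i$ restarts finitely often, and the strategy he ends with was started in a state of maximal value on $\rho$.
Hence $\rank_i(p)\ge\val_i(s)$ for every state $s$ of $\rho$.

Put $T_i=\{y\mid\rank_i(y)\le\rank_i(p)\}$.
Let $s$ be a state of $\rho$ owned by $i$, and let $s'$ be any successor of $s$.
Adam can move from $s$ to $s'$ and play optimally from there.
So $\val_i(s')\le\val_i(s)\le\rank_i(p)$, and thus $s'\in\Win_i(T_i)$.
The other players have no alternative action at $s$.
All moves of $\rho$ are therefore safe, and Lem.~\ref{lem:deviator} gives a sum-secure equilibrium.
\qed
\end{proof}

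\section{Constrained existence}\label{sec:algorithm}

We return to concurrent games.
For the objective $T_i(p)$, the set $T^{=}$ is infinite, but $n$ tests suffice to extend a peeling.
Define
\[
\Theta_i(p)=\Theta(p),\qquad
\Theta_j(p)=\{x\mid x_i<p_i\}\cup\{x\mid x_i=p_i,\ x_j>p_j\}\quad(j\ne i).
\]
Let $\Hold_j(U,p)$ be defined like $\Hold(U,q)$, with $\Theta_j(p)$ in place of $\Theta(q)$.

\begin{lemma}\label{lem:procedure}
Let $p\in\R^n$.
Start with the set $U$ of all vertices of $H_i$.
As long as $U$ is nonempty and some $\Hold_j(U,p)$ is nonempty, remove the first such set from $U$.
The states that are removed are exactly those of $\Win_i(T_i(p))$.
\end{lemma}

Consider the graph on $\Stat$ that has an edge from $s$ to $\Tab(s,m)$ for each move $m$ that is safe for $T_1(p),\dots,T_n(p)$.
By Lem.~\ref{lem:deviator} and Prop.~\ref{prop:paths}, $p$ is the payoff of a secure equilibrium if, and only if,
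\begin{equation}\label{eq:criterion}
p\in\Pay(C)\ \text{ for some component $C$ of this graph reachable from $s_0$.}
\end{equation}

The vector $p$ is not known in advance and may be irrational.
As in~\cite{Bre16,BR15}, we show that it can be chosen small.

\begin{lemma}\label{lem:small}
If a secure equilibrium has its payoff between $b$ and $b'$, then so does one whose payoff is rational and of size polynomial in that of $\G$, $b$ and $b'$.
\end{lemma}

\begin{theorem}\label{thm:upper}
The constrained existence problem for concurrent games is in $\SigP$.
\end{theorem}
\begin{proof}
By Lem.~\ref{lem:small}, we can guess a rational vector $p$ of polynomial size with $b\le p\le b'$.
Non-membership in $\Hold_j(U,p)$ is in $\NP$: guess a positional strategy of Adam, and check by linear programming that no reachable component has a polytope meeting $\Theta_j(p)$.
Each round of the procedure of Lem.~\ref{lem:procedure} removes at least one vertex.
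So all the sets $\Win_i(T_i(p))$ are computed in polynomial time with an $\NP$ oracle.
Condition~\eqref{eq:criterion} is then checked in polynomial time.
\qed
\end{proof}

\section{Hardness}\label{sec:hardness}

The upper bound is tight.
Secure equilibria are thus harder to decide than Nash equilibria, unless the polynomial hierarchy collapses.

\begin{theorem}\label{thm:complete}
The constrained existence problem is $\SigP$-complete.
Hardness holds for turn-based games with weights in $\{-1,0,1\}$.
\end{theorem}

Let $\psi$ be a formula in conjunctive normal form over two disjoint nonempty sets of variables $X=\{x_1,\dots,x_N\}$ and $Y$.
It is $\SigP$-complete to decide whether some valuation $\nu$ of $X$ makes $\psi$ unsatisfiable~\cite{Sto76}.
We write $\ell$ for literals over $X$, $\lambda$ for literals over $Y$, and a bar for negation.

The game $\G_\psi$ has one player for each literal, and two more players $A$ and $E$.
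It starts in $\st{pick}_1$.
Its states are listed below, where $\st{pick}_{N+1}$ stands for $\st{hub}$.

\begin{center}
\begin{tabular}{l@{\quad}c@{\quad}l}
\toprule
State & Owner & Successors\\
\midrule
$\st{pick}_k$, $k\le N$ & $E$ & $\st{ask}_{x_k}$, $\st{ask}_{\bar x_k}$\\
$\st{ask}_\ell$, $\ell\in\{x_k,\bar x_k\}$ & $\ell$ & $\st{pick}_{k+1}$, $\st{quit}$\\
$\st{hub}$ & $A$ & $\st{test}$, every $\st{gate}_\ell$\\
$\st{gate}_\ell$ & $E$ & $\st{low}_\ell$, $\st{stop}_{\bar\ell}$\\
$\st{low}_\ell$ & $A$ & $\st{low}_\ell$, $\st{hub}$\\
$\st{test}$ & $E$ & every clause $\Gamma$ of $\psi$\\
clause $\Gamma$ & $A$ & $\st{stop}_\ell$ for $\ell\in\Gamma$, $\st{vote}_\lambda$ for $\lambda\in\Gamma$\\
$\st{vote}_\lambda$ & -- & $\st{hub}$\\
$\st{quit}$, $\st{stop}_\ell$ & -- & none but itself (sinks)\\
\bottomrule
\end{tabular}
\end{center}

The weights are as follows.
\begin{itemize}
\item Player $A$ has weight $0$ everywhere.
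\item Player $E$ has weight $1$ in $\st{quit}$, $-1$ in every $\st{stop}_\ell$, and $0$ elsewhere.
\item Player $\ell$ has weight $0$ in $\st{low}_\ell$ and in $\st{stop}_{\ell'}$ for $\ell'\ne\ell$, and $1$ elsewhere.
\item Player $\lambda$ has weight $1$ in $\st{vote}_\lambda$, $-1$ in $\st{vote}_{\bar\lambda}$, and $0$ elsewhere.
\end{itemize}
We ask for a secure equilibrium in which $E$ and all the players $\lambda$ have payoff $0$.

Intuitively, $E$ first chooses $\nu$, and the true literals must receive payoff $1$ because they could quit.
Player $A$ is indifferent and only wants to hurt the others.
The gates let him bring the false literals down to $0$.
He can hurt anyone further exactly when $\psi$ is satisfiable under $\nu$.
The exits follow the $\NP$-hardness proof of~\cite{UW11}, and the loop through the clauses follows the $\mathsf{coNP}$-hardness proof of~\cite{VCDHRR15}.

\section{Limit superior}\label{sec:limsup}

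The mean payoff can also be defined by $y_j=\limsup_t\avg_j(t)$.
Negating the weights turns this into a limit inferior, and exchanges the roles of the deviator and its opponents in Section~\ref{sec:reduction}.
The opponents now have to exhibit a refuge, and refuges have short certificates.

\begin{theorem}\label{thm:limsup}
When payoffs are defined by the limit superior, every turn-based game has a sum-secure equilibrium.
The constrained existence problem for secure equilibria is then $\NP$-complete, for turn-based and for concurrent games.
\end{theorem}

\begin{thebibliography}{18}

\bibitem{BBMU15}
P.~Bouyer, R.~Brenguier, N.~Markey, and M.~Ummels.
Pure Nash equilibria in concurrent deterministic games.
\emph{Logical Methods in Computer Science}, 11(2), 2015.

\bibitem{Bre16}
R.~Brenguier.
Robust equilibria in mean-payoff games.
In \emph{FoSSaCS}, 2016. arXiv:1311.7683.

\bibitem{BR15}
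R.~Brenguier and J.-F.~Raskin.
Pareto curves of multidimensional mean-payoff games.
In \emph{CAV}, 2015.

\bibitem{BBDG13}
T.~Brihaye, V.~Bruy\`ere, J.~De~Pril, and H.~Gimbert.
On (subgame perfect) secure equilibrium in quantitative reachability games.
\emph{Logical Methods in Computer Science}, 9(1), 2013.

\bibitem{BDS13}
T.~Brihaye, J.~De~Pril, and S.~Schewe.
Multiplayer cost games with simple Nash equilibria.
In \emph{LFCS}, 2013.

\bibitem{BMR14}
V.~Bruy\`ere, N.~Meunier, and J.-F.~Raskin.
Secure equilibria in weighted games.
In \emph{CSL-LICS}, 2014.

\bibitem{CDEHR10}
K.~Chatterjee, L.~Doyen, H.~Edelsbrunner, T.~A.~Henzinger, and P.~Rannou.
Mean-payoff automaton expressions.
In \emph{CONCUR}, 2010.

\bibitem{CH07}
K.~Chatterjee and T.~A.~Henzinger.
Assume-guarantee synthesis.
In \emph{TACAS}, 2007.

\bibitem{CHJ06}
K.~Chatterjee, T.~A.~Henzinger, and M.~Jurdzi\'nski.
Games with secure equilibria.
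\emph{Theoretical Computer Science}, 365, 2006.

\bibitem{DFKSV14}
J.~De~Pril, J.~Flesch, J.~Kuipers, G.~Schoenmakers, and K.~Vrieze.
Existence of secure equilibrium in multi-player games with perfect information.
In \emph{MFCS}, 2014.

\bibitem{Kop06}
E.~Kopczy\'nski.
Half-positional determinacy of infinite games.
In \emph{ICALP}, 2006.

\bibitem{Sch86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem{Sto76}
L.~J.~Stockmeyer.
The polynomial-time hierarchy.
\emph{Theoretical Computer Science}, 3, 1976.

\bibitem{TR97}
F.~Thuijsman and T.~E.~S.~Raghavan.
Perfect information stochastic games and related classes.
\emph{International Journal of Game Theory}, 26, 1997.

\bibitem{UW11}
M.~Ummels and D.~Wojtczak.
The complexity of Nash equilibria in limit-average games.
In \emph{CONCUR}, 2011. arXiv:1109.6220.

\bibitem{Vel15}
Y.~Velner.
Robust multidimensional mean-payoff games are undecidable.
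In \emph{FoSSaCS}, 2015.

\bibitem{VCDHRR15}
Y.~Velner, K.~Chatterjee, L.~Doyen, T.~A.~Henzinger, A.~Rabinovich, and J.-F.~Raskin.
The complexity of multi-mean-payoff and multi-energy games.
\emph{Information and Computation}, 241, 2015.

\end{thebibliography}

\appendix

\section{Appendix for Section~\ref{sec:deviator}}

\subsection*{Proof of Lem.~\ref{lem:deviator}}

\fbox{$\Rightarrow$}
Let $\sigma$ be such a profile.
Let $h$ be a prefix of its outcome that ends in $s$, and let $m$ be the next move.
Let $a\in\Act_i(s)\setminus\{m_i\}$ and $s'=\Tab(s,(m_{-i},a))$.
From $s'$ in $H_i$, Eve extends the history $h\cdot(m_{-i},a)\cdot s'$ as follows.
She announces the actions that $\sigma$ prescribes to the players other than $i$.
After each choice of Adam, she appends to the history a move, with these actions, that leads to the state he chose.
The resulting play of $\G$ is the outcome of a deviation of $i$, so its payoff is in $T_i$.
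The play in $H_i$ has the same payoff.
Hence $s'\in\Win_i(T_i)$, and $m$ is safe.

\medskip\noindent
\fbox{$\Leftarrow$}
Let $\rho$ be a play with payoff $p$ that uses only safe moves.
The players follow $\rho$.
Suppose that the first move that differs from $\rho$ differs only in the action of player $i$.
The state reached is then in $\Win_i(T_i)$.
From there on, the other players follow a strategy of Eve that forces $T_i$ in $H_i$.
They can do so because they observe the history.
On all other histories the profile is arbitrary.
A deviation of $i$ produces either $\rho$, whose payoff $p$ is in $T_i$, or a play with a suffix that follows this strategy of Eve.
In both cases its payoff is in $T_i$.
\qed

\section{Appendix for Section~\ref{sec:reduction}}

\subsection*{Proof of Lem.~\ref{lem:peeling}}

The first claim holds for $U_0$.
Assume that it holds for $U_k$, with $k<d$.
By Lem.~\ref{lem:single}, $X_k$ is the set of vertices from which Eve can force $\Theta(q^k)$ in $U_k$.
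Payoffs do not depend on finite prefixes.
So a vertex of Eve in $U_k$ that has a successor in $X_k$ belongs to $X_k$.
So does a vertex of Adam in $U_k$ all of whose successors in $U_k$ are in $X_k$.
Hence Eve's vertices in $U_{k+1}$ have all their successors in $U_{k+1}$, and Adam's vertices in $U_{k+1}$ have at least one there.

We prove the second claim by induction on $k$.
From a vertex of $X_k$, Eve follows a strategy that forces $\Theta(q^k)$ in $U_k$.
If the play stays in $U_k$ forever, its payoff is in $\Theta(q^k)$.
Otherwise it enters some $X_l$ with $l<k$, and Eve switches to the strategy given by the induction hypothesis.
\qed

\section{Appendix for Section~\ref{sec:algorithm}}

\subsection*{Proof of Lem.~\ref{lem:procedure}}

Here $T^{=}$ is the second set in~\eqref{eq:target}.
We show that the procedure builds a peeling with vectors in $T^{=}$ that cannot be extended.
The lemma then follows from Thm.~\ref{thm:solve}.

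First, each $\Hold_j(U,p)$ equals $\Hold(U,q)$ for some $q\in T^{=}$.
For $j=i$, take $q=p$.
For $j\ne i$ and $\varepsilon>0$, let $q^\varepsilon\in T^{=}$ have coordinates $p_i$ at $i$, $p_j+\varepsilon$ at $j$, and $-W$ elsewhere.
We have $\Theta(q^\varepsilon)\subseteq\Theta_j(p)$.
Conversely, a polytope $P(C)$ that meets $\Theta_j(p)$ also meets $\Theta(q^\varepsilon)$ for all small $\varepsilon$, because $P(C)\subseteq[-W,W]^n$.
There are finitely many graphs $C$, so $\Hold_j(U,p)=\Hold(U,q^\varepsilon)$ for small $\varepsilon$.

Second, let $q\in T^{=}$.
If $q\ge p$, then $\Theta(q)\subseteq\Theta_i(p)$.
If $q_j>p_j$, then $\Theta(q)\subseteq\Theta_j(p)$.
So $\Hold(U,q)$ is empty as soon as all the sets $\Hold_j(U,p)$ are empty.
\qed

\subsection*{Proof of Lem.~\ref{lem:small}}

By Lem.~\ref{lem:procedure} and~\eqref{eq:criterion}, whether $p$ is the payoff of a secure equilibrium within the bounds depends only on the answers to three kinds of tests:
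\begin{enumerate}
\item whether $P(C)$ meets $\Theta_j(p)$, for a strongly connected subgraph $C$ of some $H_i$;
\item whether $p\in\Pay(C)$, for a strongly connected subgraph $C$ of the state graph of $\G$;
\item whether $b\le p\le b'$.
\end{enumerate}

For a test of the first kind, let $c_C$ be the minimum of $x_i$ on $P(C)$, and let $F$ be the face where it is attained.
Then
\begin{align*}
P(C)\cap\Theta_i(p)\ne\varnothing &\iff p_i>c_C\ \text{ or }\ p\in F-N_i,\\
P(C)\cap\Theta_j(p)\ne\varnothing &\iff p_i>c_C\ \text{ or }\ \bigl(p_i=c_C \text{ and } p_j<\max_{x\in F}x_j\bigr)\qquad(j\ne i).
\end{align*}

Means of simple cycles are rational vectors of polynomial size.
The numbers $c_C$ and $\max_{x\in F}x_j$ are coordinates of such means.
The polyhedra $F-N_i$ and $P(C)-N_j$ are each the sum of a convex hull of such means and a cone generated by negated unit vectors.
A polyhedron in $\R^n$ generated by points and rays of size at most $S\ge n$ is defined by inequalities of size at most $4n^2S$ each~\cite[Thm.~10.2]{Sch86}.
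Hence there is a finite family of rational affine forms, each of polynomial size, whose signs at $p$ determine the answers to all tests.

Let $p$ be the payoff of a secure equilibrium within the bounds.
Consider the pairs $(p',\varepsilon)\in[-W,W]^n\times[0,1]$ that satisfy, for each form $g$ of the family,
\[
g(p')=0 \text{ if } g(p)=0,\qquad g(p')\ge\varepsilon \text{ if } g(p)>0,\qquad g(p')\le-\varepsilon \text{ if } g(p)<0 .
\]
They form a polytope that contains $(p,\varepsilon)$ for small $\varepsilon>0$.
This polytope therefore has a vertex $(p',\varepsilon)$ with $\varepsilon>0$.
A vertex is the unique solution of $n+1$ of the constraints taken as equations, so it has polynomial size.
All forms have the same sign at $p'$ as at $p$.
Thus $p'$ is also the payoff of a secure equilibrium within the bounds.
\qed

\section{Appendix for Section~\ref{sec:hardness}}

\subsection*{Proof of Thm.~\ref{thm:complete}}

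Membership is Thm.~\ref{thm:upper}, so it remains to prove that the reduction is correct.
Given a valuation $\nu$ of $X$, the \emph{$r$-th tour} of $A$ is the following behaviour from $\st{hub}$.
For each false literal $\ell$ in turn, he moves to $\st{gate}_\ell$.
If the play goes on to $\st{low}_\ell$, he stays there for $r$ times the length of the history so far, and then returns to $\st{hub}$.
At the end of this stay, the averages of $\ell$ and of all the players $\lambda$ are at most $1/r$.
There is at least one false literal, since $X$ is nonempty.

\medskip\noindent
\fbox{Valuation $\Rightarrow$ equilibrium.}
Assume that $\psi$ is unsatisfiable under $\nu$.
We define a profile as follows.
\begin{itemize}
\item The players $\ell$ never quit.
\item Once $\st{hub}$ is reached, $A$ performs the tours $r=1,2,\dots$ for $\nu$.
\item At $\st{pick}_k$, player $E$ chooses the true literal.
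At $\st{gate}_\ell$, he moves to $\st{low}_\ell$ if $\ell$ is false, and to $\st{stop}_{\bar\ell}$ if $\ell$ is true.
\item At $\st{test}$, player $E$ computes for each variable $\lambda\in Y$ the total weight $\beta(\lambda)$ collected by player $\lambda$ so far.
Let $\mu$ be the valuation that makes $\lambda$ true exactly when $\beta(\lambda)\ge0$.
He moves to a clause that is false under $\nu$ and $\mu$.
\end{itemize}
The payoff $p$ is $1$ for the true literals over $X$ and $0$ for all other players, so it meets the constraint.

A true literal $\ell$ can only deviate by quitting.
It then still gets $1$, and $E$ gets $1>p_E$, so it does not prefer the result.
The other literal players own no state of the outcome.
A deviation of $E$ either reaches some $\st{stop}_\ell$, where $E$ gets $-1$, or lets $A$ perform all his tours and gives $p$ again.

Consider a deviation of $A$, with payoff $y$.
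If it reaches a sink, this sink is $\st{stop}_\ell$ for a false literal $\ell$, whether it was entered from a gate or from a clause.
Then $y_\ell=1>p_\ell$.
Otherwise the play never visits $\st{low}_\ell$ for a true $\ell$, so $y_\ell\ge p_\ell$ for all $\ell$.
Moreover, each visit to a state $\st{vote}$ is for a literal that is false under the current $\mu$.
So $\beta(\lambda)$ increases only when it is negative and decreases only when it is nonnegative.
It therefore stays in $\{-1,0\}$, and $y_\lambda=y_{\bar\lambda}=0$.
As $y_E=0$, we get $y\ge p$.
In both cases $y_A=p_A$ and $p\prec_A y$ fails.
The profile is secure.

\medskip\noindent
\fbox{Equilibrium $\Rightarrow$ valuation.}
Consider a secure equilibrium whose payoff $p$ meets the constraint.
Since $p_E=0$, its outcome avoids the sinks.
The states $\st{ask}_\ell$ that it visits define a valuation $\nu$ of $X$.
A true literal could quit and obtain $1$, so $p_\ell=1$ for true $\ell$.
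Also $p_\ell\ge0$ for all $\ell$.

Suppose that some valuation $\mu$ of $Y$ satisfies $\psi$ together with $\nu$.
Let $A$ deviate as follows, from the first visit to $\st{hub}$.
For $r=1,2,\dots$, he performs the $r$-th tour.
Then, if $L$ is the current length of the history, he moves $L$ times to $\st{test}$.
Each time, he answers the clause with a literal that is true under $\nu$ and $\mu$.
Let $y$ be the payoff of this deviation.
We have $y_A=p_A=0$.

If the play reaches a sink, it is $\st{stop}_\ell$ for a true literal $\ell$.
Then $y\le p$ and $y_E=-1<p_E$, so $p\prec_A y$.

Otherwise $y_E=0$.
The tours give $y_\ell=0$ for false $\ell$, and $y_\lambda\le0$ for all $\lambda$.
For true $\ell$ we have $y_\ell\le1=p_\ell$.
Hence $y\le p$.
The $L$ passages through $\st{test}$ take $4L$ steps.
During them, some literal $\lambda$ that is true under $\mu$ is chosen at least $L/|Y|$ times.
The state $\st{vote}_{\bar\lambda}$ is never visited, so the average of $\bar\lambda$ is then at most $-1/(5|Y|)$.
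Some $\lambda$ has this property for infinitely many $r$.
Thus $y_{\bar\lambda}<0=p_{\bar\lambda}$, and again $p\prec_A y$.

This contradicts security, so $\psi$ is unsatisfiable under $\nu$.
\qed

\section{Appendix for Section~\ref{sec:limsup}}

\subsection*{Proof of Thm.~\ref{thm:limsup}}

Lem.~\ref{lem:deviator} holds for the limit superior, with the same proof.
Let $H_i'$ be $H_i$ with the weights negated and the two owners exchanged.
A play whose limit superior payoff in $H_i$ is $y$ has limit inferior payoff $-y$ in $H_i'$.
In $H_i'$, Eve plays for the deviator and Adam for the other players.

\paragraph{Existence.}
We have $\rank_i(-y)=-\rank_i(y)$, and negation reverses the lexicographic order.
Apply Lem.~\ref{lem:value} to $H_i'$ and negate the values.
From each state, the deviator can then force $\rank_i(y)$ to be at least the value, and the others can force it to be at most the value.
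The proof of Thm.~\ref{thm:existence} now applies unchanged.

\paragraph{Membership in $\NP$.}
Let $p$ be a candidate payoff and $\hat p=-p$.
In $H_i'$, the payoffs that the deviator prefers to $p$ form the set $T=\{y\mid y_i<\hat p_i\}\cup T^{=}$, where
\[
T^{=}=\{y\mid y_i=\hat p_i,\ y\ge\hat p,\ y\ne\hat p\}.
\]
This set $T^{=}$ is nonempty and upward closed within its hyperplane.
By Thm.~\ref{thm:solve}, the region from which the other players can avoid $T$ contains every refuge, and is itself empty or a refuge.

For $j\ne i$, let $e_j$ be the $j$-th unit vector and let
\[
\Theta'_j=\bigcup_{\varepsilon>0}\Theta(\hat p+\varepsilon e_j)
=\{x\mid x_i<\hat p_i\}\cup\{x\mid x_i=\hat p_i,\ x\ge\hat p,\ x_j>\hat p_j\}.
\]
Every $q\in T^{=}$ satisfies $\Theta(q)\subseteq\Theta'_j$ for some $j$.
Conversely, for small $\varepsilon$, each of the finitely many polytopes $P(C)$ that meets $\Theta'_j$ also meets $\Theta(\hat p+\varepsilon e_j)$.
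So a subarena $U$ that Eve cannot leave is a refuge exactly when the following holds.
For each $v\in U$ and each $j\ne i$, Adam has a positional strategy $\alpha$ in $U$ such that no component $C$ of $U[\alpha]$ reachable from $v$ has $P(C)\cap\Theta'_j\ne\varnothing$.
For rational $p$, these polynomially many strategies form a certificate that can be checked in polynomial time.

The proof of Lem.~\ref{lem:small} carries over, with the weights negated.
Indeed, in its notation, $P(C)$ meets $\Theta'_j$ if, and only if, $\hat p_i>c_C$ or $\hat p+\varepsilon e_j\in F-N_i$ for all small $\varepsilon>0$.
Write $F-N_i$ as a conjunction of inequalities $g\ge0$.
The last condition says that, for each $g$, either $g(\hat p)>0$, or $g(\hat p)=0$ and the $j$-th coefficient of $g$ is nonnegative.
It is thus determined by the signs of the same affine forms.

The algorithm guesses a small $p$ within the bounds.
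For each $i$, it guesses either the empty set or a refuge of $H_i'$ with its certificate.
It keeps the moves for which, for every $i$, every change of action by $i$ leads into the set guessed for $i$.
It accepts if the resulting graph, with weights $-w$, has a component $C$ reachable from $s_0$ with $\hat p\in\Pay(C)$.
This is correct by Lem.~\ref{lem:deviator} and Prop.~\ref{prop:paths}.

\paragraph{$\NP$-hardness.}
Let $\psi$ be a formula with clauses $\Gamma_1,\dots,\Gamma_N$.
We build a turn-based game with players $A$, $E$, and one player for each literal.
It starts in $\st{pick}_1$.
\begin{itemize}
\item At $\st{pick}_k$, for $k\le N$, player $E$ chooses a literal $\ell\in\Gamma_k$.
Player $\ell$ then moves either to the sink $\st{quit}$ or to $\st{pick}_{k+1}$.
\item At $\st{pick}_{N+1}$, player $A$ moves either to a sink $\st{stop}_x$, for a variable $x$, or to $\st{hub}$.
\item At $\st{hub}$, player $E$ moves to $\st{high}_\ell$ for a literal $\ell$ of his choice.
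From there, $A$ moves either to $\st{hub}$ or to the sink $\bot$.
\end{itemize}
In $\st{quit}$, player $E$ and all literals have weight $1$.
In $\st{stop}_x$, players $x$ and $\bar x$ have weight $1$ and $E$ has weight $-1$.
In $\bot$, all literals have weight $2$ and $E$ has weight $-1$.
In $\st{high}_\ell$, player $\ell$ has weight $2$.
All other weights are $0$.
We ask for a secure equilibrium with $p_E=0$.

The outcome of such an equilibrium avoids the sinks.
Each literal chosen for a clause has payoff at least $1$, since it could quit, and every literal has payoff at least $0$.
If both $x$ and $\bar x$ were chosen, then $A$ would prefer the payoff of $\st{stop}_x$ to $p$.
So the chosen literals are consistent, and $\psi$ is satisfiable.

Conversely, let $\nu$ satisfy $\psi$.
Player $E$ chooses a true literal in each clause.
He then visits the states $\st{high}_\ell$ of the true literals in cyclic order and in blocks, the $r$-th block being $r$ times longer than the history before it.
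The literals never quit.
Player $A$ always moves to $\st{hub}$, except that he moves to $\bot$ at the first opportunity once $E$ has deviated.
The payoff $p$ is $1$ for the true literals and $0$ for all other players.

A deviation of $E$ that changes the play gives him $-1$.
A literal that quits still gets $1$, and raises the payoff of $E$.
A deviation of $A$ that changes the play leads to some $\st{stop}_x$ or to $\bot$, and each of these raises the payoff of a false literal.
The profile is therefore secure.
\qed

\end{document}
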